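\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\er}{Erd\H{o}s--R\'{e}nyi}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks
\title{The Sharp Threshold for Exact Alignment of Multiple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the problem of recovering the vertex correspondence among $m$ correlated random graphs. For $m\ge3$ subsampled \er\ graphs, the threshold for exact alignment was known when the parent graph has logarithmic average degree, and other densities were left open. In this paper, we determine the threshold at every density. It follows from achievability and converse results for an arbitrary joint law of finitely many edge labels. These match unless some combination of labels has probability of order exactly $1/n$, where $n$ is the number of vertices. The threshold is the minimum of a global term, given by multivariate mutual information, and a local term. For three or more \er\ graphs, the binding term changes at an explicit constant density. Above that density, aligning all the graphs is strictly harder than aligning the last one.
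\end{abstract}

\section{Introduction}
The same population is often observed through several networks. A person may hold accounts on many platforms, and a protein may have counterparts in many species. To combine such data, one must first decide which vertices represent the same entity. This is the \emph{multiple graph alignment} problem.

Its standard model is the \emph{subsampling model}. A parent graph is drawn from $G(n,p)$. Each of $m$ children keeps every parent edge independently with probability $s$, and its vertices are then relabeled at random. The goal of \emph{exact alignment} is to recover the full correspondence among the children.

For $m=2$, the information-theoretic limit is known for both sparse and dense graphs \cite{WXY}. For $m\ge3$, it was found in \cite{AH,RZ} in the regime $p=c\log n/n$. Ameen and Hajek \cite{AH26} recently derived converse bounds from \emph{last matching}, the easier task in which all graphs but one are already aligned. They asked whether their bound for exact alignment is tight for a broader range of $p$ \cite[Open problem 2]{AH26}. This leads to two questions. \emph{When can several graphs be aligned exactly? Is the last graph always the bottleneck?}

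We answer both. To give a simplified version of the result, suppose that $p$ is bounded away from $1$, and let
\begin{equation}\label{eq:Theta}
\Theta_1=ps\bigl(1-(1-s)^{m-1}\bigr)(1-\sqrt p)^2,\qquad
\Theta_2=\frac m4\,ps^2\Bigl(\log\frac1p-1+p\Bigr).
\end{equation}
The following holds for fixed $m$ and $\eps>0$ (see Corollary~\ref{cor:ER}, which also covers $p\to1$).
\begin{itemize}
\item If $n\min\{\Theta_1,\Theta_2\}\ge(1+\eps)\log n$, then exact alignment is achievable with high probability (w.h.p.).
\item If $n\min\{\Theta_1,\Theta_2\}\le(1-\eps)\log n$, then every estimator fails w.h.p.
\end{itemize}
The term $\Theta_1$ governs last matching. It is the smaller term for all $p=o(1)$. For three graphs and constant $p$, it is the larger term once $p$ exceeds a critical value of about $0.19$.

Our starting point is the work of Zhang, Wang, Wang and Wang \cite{ZWWW} on aligning two attributed graphs. They treat side information as edges to pre-aligned attribute vertices, and factor a generating function over the cycles of a wrong permutation. Following \cite{CK}, they truncate the union bound where it is wasteful. Their converse looks for indistinguishable vertices. We carry this plan over to several graphs, with the following contributions.
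\begin{enumerate}
\item \emph{\textbf{Information-theoretic limits.}} We prove achievability and a strong converse for arbitrary joint laws on fixed finite alphabets. No symmetry among the graphs and no sparsity is assumed.
\item \emph{\textbf{New obstructions.}} For $m\ge3$, exchanges of two vertices do not determine the threshold. Alignment can fail globally. It can also fail on a set of polynomially many atypical vertices.
\item \emph{\textbf{Proof techniques.}} When two candidate alignments are compared, we use the vertices on which they agree as attribute vertices. A wrong alignment of three or more graphs does not decompose into cycles. We therefore rescale the test functions so that the leading correlations vanish, and expand the generating function over clusters. The union bound is then truncated one vertex at a time.
\end{enumerate}

\subsection{Related work}
The two-graph model is due to Pedarsani and Grossglauser \cite{PG}. Its exact threshold was found by Cullina and Kiyavash \cite{CK} under sparsity conditions, and by Wu, Xu and Yu \cite{WXY} without them. Database alignment, in which only attributes are observed, is treated in \cite{CMK}. Sharp thresholds for two attributed Gaussian graphs appear in \cite{HTY,YG}.

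For $m\ge3$, Ameen and Hajek \cite{AH} and R\'acz and Zhang \cite{RZ} obtained the threshold $cs(1-(1-s)^{m-1})=1$ when $p=c\log n/n$. Vassaux and Massouli\'e \cite{VM} found the threshold for equally correlated Gaussian weighted graphs. These papers and \cite{AH26} are the closest to ours.

Our global term is the multivariate mutual information from secret key agreement \cite{CN,Chan}. Our local term is a multivariate relative of a R\'enyi dependence measure studied in \cite{LP}. The rescaling that we use is the classical fitting of marginals \cite{Cs}, and expansion over clusters is a standard device of statistical mechanics. We prove the versions that we need.

\section{Model}\label{sec:model}
\emph{\textbf{Correlated labels.}}
Fix $m\ge2$ and finite sets $\X_1,\dots,\X_m$, and let $\X=\prod_a\X_a$. Let $P=P_n$ be a law on $\X$. The unordered pairs $\{i,j\}\subseteq[n]$ receive independent vectors $X_{ij}=(X^1_{ij},\dots,X^m_{ij})\sim P$. In the subsampling model, $\X_a=\{0,1\}$ and
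\[
P(x)=p\,s^{|x|}(1-s)^{m-|x|}+(1-p)\mathbf 1\{x=0\}.
\]

\emph{\textbf{Anonymization and alignment.}}
Let $\sigma_1,\dots,\sigma_m$ be independent uniform permutations of $[n]$, independent of the labels. We know $P$ and observe the graphs $G^a$ given by $G^a(\sigma_a(i),\sigma_a(j))=X^a_{ij}$.

A \emph{row} is an element of $[n]^m$. An \emph{alignment} is a set of $n$ rows, any two of which differ in every coordinate. The true alignment is $M^*=\{(\sigma_1(i),\dots,\sigma_m(i)):i\in[n]\}$, and rows outside $M^*$ are \emph{false}. An estimator outputs an alignment $\hat M$. It achieves \emph{exact alignment} if $\hat M=M^*$ w.h.p. It achieves \emph{almost exact alignment} if $|\hat M\setminus M^*|/n\to0$ in probability.

\emph{\textbf{Two measures of dependence.}}
For $S\subseteq[m]$, let $P_S$ be the marginal of $P$ on the coordinates in $S$. For a partition $\pi$ of $[m]$, let $P_\pi=\bigotimes_{S\in\pi}P_S$. A \emph{$\pi$-product} is a law $Q$ with $Q=Q_\pi$. We write $D$ for the Kullback--Leibler divergence, and $D_B(P\|Q)=\E_P\min\{\log(P/Q),B\}$ for its truncation at a level $B\ge2$. Define
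\begin{align}
I(P)&=\min_\pi\frac{D(P\|P_\pi)}{b-1},\qquad I_B(P)=\min_\pi\frac{D_B(P\|P_\pi)}{b-1},\label{eq:I}\\
J(P)&=\min_\pi J_\pi(P),\qquad J_\pi(P)=\min_{Q}\frac b{b-1}\Bigl(1-\sum_xP(x)^{1-1/b}Q(x)^{1/b}\Bigr).\label{eq:J}
\end{align}
Here $\pi$ ranges over partitions with $b=|\pi|\ge2$ blocks, and $Q$ ranges over $\pi$-products.

\emph{\textbf{Merging.}}
To \emph{merge along $\pi$} is to regard $P$ as the law of $|\pi|$ graphs with alphabets $\prod_{a\in S}\X_a$, $S\in\pi$. This is the problem that remains when the graphs within each block are already aligned.

\emph{\textbf{Notation.}}
Logarithms are natural, and $\delta=(\log n)/n$. We write $\Pi=\bigotimes_aP_{\{a\}}$ and $H(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$. The letters $c$ and $C$ denote positive constants that do not depend on $n$. Elementary inequalities are collected in Appendix~\ref{app:facts}.

\section{Main results}
We state two achievability results and one converse, and then give conditions under which they match. Throughout, $\eps\in(0,1)$ is fixed.

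\begin{theorem}[Almost exact achievability]\label{thm:almost}
Suppose that, for some sequence $B=o(\log n)$,
\begin{equation}\label{eq:global}
nI_B(P)\ge(2+\eps)\log n.
\end{equation}
Then almost exact alignment is achievable.
\end{theorem}

\begin{theorem}[Exact achievability]\label{thm:exact}
Suppose that \eqref{eq:global} holds for some $B=o(\log n)$, and that
\begin{equation}\label{eq:local}
nJ(P)\ge(1+\eps)\log n.
\end{equation}
Then exact alignment is achievable.
\end{theorem}

\begin{theorem}[Converse]\label{thm:converse}
The following hold for every estimator.
\begin{enumerate}
\item[(a)] If $nI(P)\le(2-\eps)\log n$, then $\hat M$ has more than $\eps n/(8m)$ false rows w.h.p.
\item[(b)] If $nJ(P)\le(1-\eps)\log n$, then $\hat M\ne M^*$ w.h.p.
\end{enumerate}
\end{theorem}

We say that a quantity $\Theta$ \emph{gives the threshold} if two statements hold for every $\eps$. Exact alignment is achievable when $n\Theta\ge(1+\eps)\log n$, and every estimator fails w.h.p.\ when $n\Theta\le(1-\eps)\log n$.

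\begin{corollary}[General laws]\label{cor:general}
Suppose that there is no $x\in\X$ for which $nP_n(x)$ has a limit point in $(0,\infty)$. Then $\min\{I(P)/2,J(P)\}$ gives the threshold.
\end{corollary}

\begin{corollary}[Subsampling model]\label{cor:ER}
For arbitrary sequences $p$ and $s$, the quantity $\min\{I(P)/2,J(P)\}$ gives the threshold. If $p$ is bounded away from $1$, then so does $\min\{\Theta_1,\Theta_2\}$.
\end{corollary}

The corollaries are proved in Appendices~\ref{app:general} and~\ref{app:ER}.

\begin{remark}
The minimum of $D(R\|P)+D(R\|Q)/(b-1)$ over laws $R$ is $-\frac b{b-1}\log\sum_xP^{1-1/b}Q^{1/b}$. The minimum of $D(R\|Q)$ over $\pi$-products $Q$ is $D(R\|R_\pi)$. Hence, when $J(P)\to0$,
\[
J(P)=(1+o(1))\min_R\{D(R\|P)+I(R)\}.
\]
This suggests how to read \eqref{eq:local}. About $ne^{-nD(R\|P)}$ vertices have edges that look like samples from $R$. Such edges suffice to align about $e^{nI(R)}$ vertices. The first number must be the smaller one for every $R$.
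\end{remark}

\section{Comparison}
In this section, we relate our results to known thresholds and show what changes when $m\ge3$.

\subsection{Known thresholds}
With $z=1-\sqrt p$, we have
\begin{equation}\label{eq:rho}
\rho(p)\triangleq\frac{\log(1/p)-1+p}{(1-\sqrt p)^2}=2+2\sum_{j\ge3}\frac{z^{j-2}}j,
\end{equation}
so $\rho$ decreases from $\infty$ to $2$ on $(0,1)$. For $m=2$ this gives $\Theta_1<\Theta_2$, and Corollary~\ref{cor:ER} returns the threshold $nps^2(1-\sqrt p)^2=\log n$ of \cite{WXY}.

For any $m$ and any $p=o(1)$, we have $\Theta_1=o(\Theta_2)$. The threshold is then $nps(1-(1-s)^{m-1})=\log n$. This extends \cite{AH,RZ} from $p=c\log n/n$ to every vanishing density.

Gaussian weights lie outside our model. We note, however, that $nI=2\log n$ evaluated at equally correlated Gaussians is the threshold found in \cite{VM}.

\subsection{Last matching}
Last matching is the model merged along $\pi_1=\{\{1\},\{2,\dots,m\}\}$. Appendix~\ref{app:ER} shows that $J_{\pi_1}\sim\Theta_1$ near the threshold. By Theorem~\ref{thm:converse}, last matching is therefore impossible when $n\Theta_1\le(1-\eps)\log n$.

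Now fix $p\in(0,1)$. The same appendix gives $D(P\|P_{\pi_1})\sim\rho(p)\Theta_1$, with a bounded likelihood ratio. By Theorem~\ref{thm:exact}, last matching is possible when $n\Theta_1\ge(1+\eps)\log n$. On the other hand, $\Theta_2/\Theta_1\to m\rho(p)/(4(m-1))$ as $s\to0$. For $m\ge3$, let $p_m$ be the unique solution of
\[
\rho(p_m)=4(m-1)/m.
\]
Numerically, $p_3\approx0.193$, and $p_m$ decreases to about $0.019$ as $m$ grows.

This answers the question of \cite{AH26}. If $p=o(1)$, or if $p\le p_m$ is fixed, then last matching has the same threshold as the full problem. If $p\in(p_m,1)$ is fixed, then no converse based on last matching is tight.

\subsection{Partitions with more than two blocks}
Exchanging two vertices in some of the graphs splits $[m]$ into two blocks. The following example shows that finer partitions are needed in \eqref{eq:J}.

Let $m=3$, and let each label consist of a bit and a sign. The three bits are equal, and they are $1$ with probability $\delta/2$. Independently, the signs have law $(1+\eta w_1w_2w_3)/8$, where $\eta^2=5\delta/2$. The bits make $I(P)/\delta\to\infty$.

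For two blocks, the largest value of $\sum_x\sqrt{PQ}$ is the top singular value of the matrix $\sqrt P$. This gives $J_\pi\sim\delta/2+\eta^2/4=\frac98\delta$. For three blocks, taking $Q$ with zero bits and uniform signs gives $J_\pi\le(1+o(1))(\delta/2+\eta^2/6)\sim\frac{11}{12}\delta$.

Thus almost exact alignment is achievable, and each graph can be aligned exactly once the other two are aligned. Nevertheless, exact alignment of all three is impossible.

\section{Proof of the converse}
Both parts use the following standard counting bound.

\begin{lemma}\label{lem:count}
Let $\theta$ be uniform on a set of size $N$, and let an observation have law $\mu_\theta$. Suppose that a law $\nu$ satisfies $\mu_\theta\{\mu_\theta>t\nu\}\le\eta$ for all $\theta$. Then any list of at most $N'$ guesses, computed from the observation, contains $\theta$ with probability at most $\eta+tN'/N$.
\end{lemma}
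\begin{proof}
Outside the exceptional events, an observation $y$ contributes at most $N't\nu(y)/N$ to the probability of success.
\end{proof}

Let $\pi$ attain the minimum in \eqref{eq:I} for part (a), or in \eqref{eq:J} for part (b). An instance of the model merged along $\pi$ becomes an instance of the original model if we randomly relabel all graphs but one in each block. An estimator for the original model thus yields one for the merged model, with no more false rows. We may therefore assume that $\pi$ consists of singletons, so that $b=m$ and $P_\pi=\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}(a)]
Reveal $\sigma_1$, so that $N=(n!)^{m-1}$ possibilities remain. Let $\nu$ be the law of the graphs when $P$ is replaced by $\Pi$. It does not depend on the permutations. The log-likelihood ratio is $\sum_{i<j}\log L(X_{ij})$, where $L=P/\Pi$.

Since $\Pi(x)\ge P(x)^m$, the inequality $L(x)>n^{3m}$ forces $P(x)<n^{-3}$. So w.h.p.\ every summand agrees with $h=\min\{\log L,3m\log n\}$. We have $\E_Ph\le D(P\|\Pi)\le(2-\eps)(m-1)\delta$, and $\E_Ph^2=O(\delta\log n)$ by \eqref{eq:F2}. By Chebyshev's inequality, the log-likelihood ratio is at most $(1-\eps/4)(m-1)n\log n$ w.h.p.

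At most $N'=2^nn^{\eps n/8}$ alignments differ from $\hat M$ in at most $\eps n/(8m)$ rows. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
We find a set of vertices whose edges carry too little information to tell them apart.

\textbf{\emph{A tilted law.}}
Let $\beta=1/m$, and let $Q$ attain the minimum in \eqref{eq:J}. Put $A=\sum_xP^{1-\beta}Q^\beta=1-O(\delta)$ and $R=P^{1-\beta}Q^\beta/A$. By \eqref{eq:F5}, $H^2(P,Q)=O(\delta)$. Since $t^{1-\beta}\log^2t\le C(\sqrt t-1)^2$ for $t>0$, it follows that
\begin{equation}\label{eq:var}
\E_R\log^2(P/Q)=O(\delta).
\end{equation}
We also have
\begin{equation}\label{eq:crudeD}
D(P\|\Pi)=O(\delta\log n).
\end{equation}
To see this, mix each factor of $Q$ with the uniform law, giving the latter weight $\delta$. The resulting product $Q'$ has $H^2(P,Q')=O(\delta)$ and $P/Q'\le n^{O(1)}$. Now use $D(P\|\Pi)\le D(P\|Q')$ and \eqref{eq:F1}.

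\textbf{\emph{Atypical vertices.}}
Let $\eta=\eps/8$. Fix a set $V_0$ of $\lfloor n^{1-\eta}\rfloor$ vertices, and put $\ell=n-|V_0|$. Define $\alpha_1,\alpha_2\ge0$ by
\[
\ell D(R\|P)=\alpha_1\log n,\qquad \ell D(R\|Q)=(m-1)\alpha_2\log n.
\]
Then $(\alpha_1+\alpha_2)\log n=-\frac{\ell m}{m-1}\log A$, so $\alpha_1+\alpha_2\le1-\eps+o(1)$. Let $\mathcal T$ be the set of points in the support of $R^{\otimes\ell}$ at which
\[
\Bigl|\log\frac{R^{\otimes\ell}}{P^{\otimes\ell}}-\alpha_1\log n\Bigr|\le\eta\log n,\qquad
\log\frac{R^{\otimes\ell}}{Q^{\otimes\ell}}\le((m-1)\alpha_2+\eta)\log n.
\]
By \eqref{eq:var}, both logarithms have variance $O(\log n)$ under $R^{\otimes\ell}$. Hence $R^{\otimes\ell}(\mathcal T)\ge1/2$ for large $n$, and so
\begin{equation}\label{eq:T}
P^{\otimes\ell}(\mathcal T)\ge\tfrac12n^{-\alpha_1-\eta},\qquad
P^{\otimes\ell}(z\mid\mathcal T)\le2n^{(m-1)\alpha_2+3\eta}Q^{\otimes\ell}(z).
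\end{equation}
Mark $v\in V_0$ if $(X_{vj})_{j\notin V_0}\in\mathcal T$. The marks are independent, and $\alpha_1+\alpha_2+6\eta\le1-\eps/4+o(1)$. Thus w.h.p.\ at least $k=\lceil n^{\alpha_2+4\eta}\rceil$ vertices are marked. Let $U$ consist of the first $k$ of them.

\textbf{\emph{Counting.}}
Condition on the marks, on $\sigma_1$, on the restriction of every $\sigma_a$ to $[n]\setminus U$, and on the labels of all pairs disjoint from $U$. Reveal this information. There remain $N=(k!)^{m-1}$ equally likely alignments.

To define $\nu$, draw the pairs between $U$ and $[n]\setminus V_0$ from $Q$, and the other pairs meeting $U$ from $\Pi$, all independently. The $m$ graphs are then independent, and the law of each is invariant under permutations of $U$. Hence $\nu$ does not depend on the unknown alignment.

By \eqref{eq:T}, the pairs of the first kind contribute at most $(2n^{(m-1)\alpha_2+3\eta})^k$ to the likelihood ratio. The pairs of the second kind are unaffected by the marks. By \eqref{eq:crudeD}, their total divergence is at most $k|V_0|D(P\|\Pi)=o(k)$. The positive part of a log-likelihood ratio has mean at most the divergence plus one. So, by Markov's inequality, these pairs contribute at most $e^k$ w.h.p.

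Since $N\ge(e^{-m}n^{(m-1)\alpha_2+4\eta})^k$, Lemma~\ref{lem:count} bounds the probability of success by $o(1)+(Cn^{-\eta})^k=o(1)$.
\end{proof}

\section{Proof of almost exact achievability}\label{sec:almost}
We state three lemmas, deduce Theorem~\ref{thm:almost} from them, and prove the lemmas at the end of the section.

For rows $e,f$ of an alignment, let $Y_{ef}=(G^a(e_a,f_a))_{a\in[m]}$. All the events that we study are invariant under relabeling, so we take every $\sigma_a$ to be the identity. The \emph{pattern} $\pi_e$ of a row $e$ is the partition of $[m]$ into the level sets of $a\mapsto e_a$. We put $b_e=|\pi_e|$, so $e$ is false exactly when $b_e\ge2$.

Two rows \emph{overlap} if some vertex occurs in both, in any coordinates. In an alignment, each row overlaps at most $m^2$ rows, itself included. If $e$ and $f$ do not overlap, then the blocks of the common refinement $\pi_e\wedge\pi_f$ are read from distinct vectors $X_{ij}$. Hence $Y_{ef}\sim P_{\pi_e\wedge\pi_f}$.

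\begin{lemma}[Reduction]\label{lem:reduce}
It suffices to prove Theorems~\ref{thm:almost} and~\ref{thm:exact} under the assumption
\begin{equation}\label{eq:weak}
H^2(P,\Pi)=O(\delta).
\end{equation}
\end{lemma}

By Fact~\ref{fact:H}, assumption \eqref{eq:weak} has the following consequence. If $H^2(R,P)=O(\delta)$, then $H^2(R,R_\pi)=O(\delta)$ for every $\pi$.

Let $Q$ be a $\pi$-product. We call a function $h$ on the support of $Q$ \emph{balanced} if $\E_Q[e^h\mid x_S]=1$ for every $S\in\pi$.

\begin{lemma}[Balancing]\label{lem:balance}
Let $Q$ be a $\pi$-product, and let $|h_0|\le B$ with $B\ge1$. There is a function $u=\E_Qu+\sum_{S\in\pi}u_S(x_S)$, with $\E_Qu_S=0$ and $|u_S|\le2B$, such that $h=h_0+u$ is balanced and
\[
|h|\le4mB,\qquad \E_Qu\ge-\E_Q(e^{h_0}-1),\qquad
\E_Qh^2+\E_Qu^2\le CB\,\E_Q(e^{h_0}-1-h_0).
\]
Here $C$ depends only on $m$.
\end{lemma}

The next lemma takes the place of the cycle decomposition in \cite{CK,ZWWW}. Let $X_v\sim R_v$ be independent elements of $\X$. A \emph{test} $t$ consists of a partition of $[m]$, distinct indices $v_S$ for its blocks $S$, and a function $h_t$. It reads the vector $Y_t$ whose coordinates in $S$ are those of $X_{v_S}$. We require $h_t$ to be balanced for the law of $Y_t$.

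\begin{lemma}[Cluster bound]\label{lem:cluster}
Consider $N$ tests such that each coordinate $X^a_v$ is read at most once. Suppose that, uniformly in $v$, $\pi$ and $t$,
\[
H^2(R_v,(R_v)_\pi)\le n^{-1+o(1)},\qquad |h_t|=o(\log n),\qquad \E h_t(Y_t)^2\le n^{-1+o(1)}.
\]
Then $\E\exp\sum_th_t(Y_t)\le\exp(Nn^{-3/2+o(1)})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Assume \eqref{eq:weak}. Since $I_B$ increases with $B$, we may also assume that $B\to\infty$. Fix $\xi>0$ with $(1-2\xi)(2+\eps)\ge2+\eps/2$, and put $\tau_\pi=(2+\eps/2)(|\pi|-1)\delta$.

\textbf{\emph{Test functions.}}
For $|\pi|\ge2$, let $L=P/P_\pi$ and $d=D_B(P\|P_\pi)$. Apply Lemma~\ref{lem:balance} with $Q=P_\pi$ to
\[
h_0=\log\bigl(\xi+(1-\xi)\min\{L,e^B\}\bigr),
\]
and call the result $h_\pi=h_0+u$. Set $h_\pi=0$ outside the support of $P_\pi$, and set $h_\pi\equiv0$ if $|\pi|=1$.

The functional $\varphi\mapsto\E_P\log\varphi-\E_Q(\varphi-1)$ is concave. It vanishes at $\varphi=1$ and is at least $d$ at $\varphi=\min\{L,e^B\}$. Since $\E_Pu=\E_Qu$, we get
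\[
\E_Ph_\pi\ge\E_Ph_0-\E_Q(e^{h_0}-1)\ge(1-\xi)d.
\]
By Lemma~\ref{lem:balance}, \eqref{eq:F3} and \eqref{eq:F1},
\begin{equation}\label{eq:second}
\E_Qh_\pi^2+\E_Qu^2\le CB\,H^2(P,P_\pi)\le CBd.
\end{equation}
The laws $P$ and $Q$ have the same block marginals, so $\E_Pu^2\le m\E_Qu^2$. Also $|h_0|\le|\min\{\log L,B\}|$, so $\E_Ph_0^2\le CBd$ by \eqref{eq:F2}. Thus $\E_Ph_\pi^2\le CBd$. Taking $\lambda=c/B$ with $c$ small enough, we obtain
\begin{equation}\label{eq:mgf}
\E_Pe^{-\lambda h_\pi}\le1-\lambda\E_Ph_\pi+\lambda^2\E_Ph_\pi^2\le e^{-\lambda(1-2\xi)d}\le e^{-\lambda\tau_\pi},
\end{equation}
where the last step uses \eqref{eq:global}.

\textbf{\emph{Typical alignments.}}
Let $\Delta=n\sqrt{B\log n}=o(n\log n)$. Call an alignment $M$ \emph{typical} if, for every assignment of partitions $\kappa_e$ to its rows,
\begin{equation}\label{eq:typical}
\sum_{\{e,f\}\subseteq M}h_{\kappa_e\wedge\kappa_f}(Y_{ef})\ge\sum_{\{e,f\}\subseteq M}\tau_{\kappa_e\wedge\kappa_f}-\Delta.
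\end{equation}
This property can be checked from the observed graphs. There are $e^{O(n)}$ assignments. By \eqref{eq:mgf}, $M^*$ violates \eqref{eq:typical} for a given assignment with probability at most $e^{-\lambda\Delta}=e^{-\omega(n)}$. So $M^*$ is typical w.h.p.

Fix $\gamma>0$ and an alignment $M$ with more than $\gamma n$ false rows. Then $r=\sum_{e\in M}(b_e-1)>\gamma n$. Take $\kappa_e=\pi_e$ in \eqref{eq:typical}. Since $|\pi_e\wedge\pi_f|\ge(b_e+b_f)/2$, the right side is at least
\[
(2+\eps/2)\delta\,\frac{(n-1)r}2-\Delta=(1+\eps/4)r\log n-o(n\log n).
\]
Overlapping pairs contribute $O(nB)=o(n\log n)$ to the left side. The remaining pairs are tests on the vectors $X_{ij}$. They satisfy the conditions of Lemma~\ref{lem:cluster} by \eqref{eq:weak} and \eqref{eq:second}. By Markov's inequality, $M$ is typical with probability at most $n^{-(1+\eps/4)r+o(n)}$.

A row is determined by its first coordinate, its pattern, and $b_e-1$ further vertices. So at most $e^{O(n)}n^r$ alignments have a given value of $r$. A union bound now shows that, for every fixed $\gamma>0$, w.h.p.
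\begin{equation}\label{eq:stageone}
M^*\text{ is typical, and every typical alignment has at most }\gamma n\text{ false rows.}
\end{equation}
The estimator outputs any typical alignment.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
We first show that maximum likelihood achieves exact alignment if $H^2(P,P_\pi)/\delta\to\infty$ for every $\pi$ with $|\pi|\ge2$.

Let $M$ have $k\ge1$ false rows. At least $k(n-m^2)/2$ of its pairs contain a false row and do not overlap. Each pair reads at most $m$ vectors $X_{ij}$, and each vector is read by at most $m$ pairs. We can therefore select $ckn$ of these pairs that read disjoint sets of vectors.

The selected $Y_{ef}$ are independent, with laws $P_\pi$ where $|\pi|\ge2$. If $M$ were the true alignment, they would be independent with law $P$. The probability that $M$ is at least as likely as $M^*$ is bounded by the affinity $\sum\sqrt{\mu\nu}=1-H^2(\mu,\nu)/2$ of the two laws of the data. Affinity can only increase when we pass to the selected pairs, so it is at most $e^{-\omega(k\log n)}$, uniformly in $M$. At most $n^{mk}$ alignments have $k$ false rows, and the claim follows.

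For the general case, it is enough to show that every subsequence has a further subsequence on which the optimal error tends to zero. So assume that each ratio $H^2(P,P_\pi)/\delta$ is bounded or tends to infinity. Among the partitions with bounded ratio, which include $\{[m]\}$, choose $\pi_0$ with the most blocks.

Let $\pi$ be a nontrivial partition of a block $A\in\pi_0$, and let $\pi'$ be the resulting refinement of $\pi_0$. Then
\[
H(P,P_{\pi'})\le H(P,P_{\pi_0})+H(P_A,(P_A)_\pi),
\]
so $H^2(P_A,(P_A)_\pi)/\delta\to\infty$. By the claim, the graphs within each block can be aligned exactly. If $|\pi_0|=1$, we are done. Otherwise we merge along $\pi_0$. The merged model satisfies \eqref{eq:weak}. Its values of $I_B$ and $J$ are minima over fewer partitions, so they are no smaller than before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Minimize $\E_Q(e^h-1-h)$ over $h=h_0+u$, where $u$ is a sum of functions of single blocks. The objective is continuous and coercive on a finite-dimensional affine space, so a minimizer exists. Stationarity says exactly that $h$ is balanced. Comparison with $u=0$ gives
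\begin{equation}\label{eq:compare}
\E_Q(e^h-1-h)\le\E_Q(e^{h_0}-1-h_0).
\end{equation}
As $\E_Qe^h=1$, this is the stated bound on $\E_Qu$.

By balance, $e^{-u_S(x_S)}$ is proportional to $\E_Q[\exp(h_0+\sum_{S'\ne S}u_{S'})\mid x_S]$. The blocks are independent, so $u_S$ has oscillation at most $2B$. Hence $h$ has oscillation at most $2(m+1)B$, and $\E_Qe^h=1$ gives $|h|\le4mB$.

Finally, $y^2\le C(1+|y|)(e^y-1-y)$ for all real $y$. Applying this to $h$ and to $h_0$, and using \eqref{eq:compare}, gives the last bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Let $g_t=e^{h_t(Y_t)}-1$. Then $|g_t|\le n^{o(1)}$ and $\E g_t^2\le n^{-1+o(1)}$. Join two tests if they read from a common $X_v$. This graph has maximum degree less than $m^2$.

A \emph{cluster} is a nonempty connected set $K$ of tests, and its weight is $w(K)=\E\prod_{t\in K}g_t$. We expand $\prod_t(1+g_t)$ and factor each term over its connected components. This gives
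\begin{equation}\label{eq:polymer}
\E\prod_t(1+g_t)\le\prod_K(1+|w(K)|)\le\exp\sum_K|w(K)|.
\end{equation}
Since the degrees are bounded, there are at most $NC^j$ clusters of size $j$.

\textbf{\emph{Large clusters.}}
A cluster of size $j$ contains at least $j/m^2$ pairwise nonadjacent tests, and these are independent. Hence $|w(K)|\le(n^{-1/(2m^2)+o(1)})^j$. The clusters with $j\ge3m^2$ therefore contribute at most $Nn^{-3/2+o(1)}$ to the sum in \eqref{eq:polymer}.

\textbf{\emph{Small clusters.}}
Let $|K|<3m^2$, and let $V$ be the set of indices read by $K$. For $v\in V$, partition the coordinates of $X_v$ into pieces according to the test of $K$ that reads them. Unread coordinates form one more piece. Let $Q_v$ be the product of the marginals of $R_v$ on these pieces. With $F=\prod_{t\in K}g_t$, we have
\[
w(K)=\sum_{A\subseteq V}w_A,\qquad w_A=\sum_{(x_v)_{v\in V}}F\prod_{v\in A}(R_v-Q_v)(x_v)\prod_{v\in V\setminus A}Q_v(x_v).
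\]

Suppose that $|A|\le1$, and fix $x_v$ for $v\in A$. All other pieces are independent and have their original marginals. The tests read disjoint pieces, and each test has at most one block fixed. So the $g_t$ are independent, and by balance each has mean zero. Thus $w_A=0$.

Suppose that $|A|\ge2$. Write $R_v-Q_v=(\sqrt{R_v}-\sqrt{Q_v})(\sqrt{R_v}+\sqrt{Q_v})$. The Cauchy--Schwarz inequality gives
\[
|w_A|\le\prod_{v\in A}H(R_v,Q_v)\cdot\Bigl(\sum_{(x_v)}F^2\prod_{v\in A}2(R_v+Q_v)\prod_{v\in V\setminus A}Q_v\Bigr)^{1/2}.
\]
The first product is at most $n^{-1+o(1)}$. Fix one test $t\in K$, so that $F^2\le n^{o(1)}g_t^2$. Replacing any of the $R_v$ by $Q_v$ leaves the law of $Y_t$ unchanged. So the second factor is at most $n^{-1/2+o(1)}$.

Hence $|w(K)|\le n^{-3/2+o(1)}$ for each of the $O(N)$ small clusters, and \eqref{eq:polymer} completes the proof.
\end{proof}

\section{Proof of exact achievability}
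In view of \eqref{eq:stageone}, it remains to single out $M^*$ among nearby alignments. A set of $k$ vertices can be realigned in about $k^{(m-1)k}$ ways, which is too many for a plain union bound. Our bound names a false row only when the row is unlikely enough to pay for being named.

We assume \eqref{eq:weak} throughout. We need two lemmas, whose proofs follow that of the theorem.

\begin{lemma}[A bounded net]\label{lem:net}
Fix $\Lambda\ge1$ and $\zeta\in(0,1)$. There is a set $\mathcal N$ of $O(1)$ laws with full support on $\X$ such that the following hold. Every $R\in\mathcal N$ has $H^2(R,P)\le9\Lambda\delta$. Every law $\hat R$ with $D(\hat R\|P)\le\Lambda\delta$ has $D(\hat R\|R)\le\zeta\delta$ for some $R\in\mathcal N$.
\end{lemma}

\begin{lemma}[A test for one row]\label{lem:test}
Fix $\gamma\in(0,1)$ and $C_1>0$. Let $Q$ be a $\pi$-product with full support, where $b=|\pi|\ge2$ and $H^2(P,Q)\le C_1\delta$. There is a balanced function $h$, with $|h|\le C_2$ and $\E_Qh^2\le C_2\delta$, such that
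\[
\E_{\hat R}h\ge(b-1)\bigl[(1-\gamma)J(P)-D(\hat R\|P)\bigr]-C_2\sqrt\zeta\,\delta
\]
whenever $\zeta\le1$ and $H^2(\hat R_S,Q_S)\le\zeta\delta$ for all $S\in\pi$. The constant $C_2$ depends only on $m$, $\gamma$ and $C_1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We define the estimator and then bound its error in three steps.

\textbf{\emph{The estimator.}}
Let $T=1+\eps/2$. Consider distinct alignments $M,M'$ with $\ell=|M\cap M'|\ge1$. Their common rows serve as attribute vertices. For a row $e$ in exactly one of $M$ and $M'$, let $\hat R_e$ be the empirical law of $(Y_{ef})_{f\in M\cap M'}$. Define its score by
\[
\chi(e)=\min\Bigl\{T,\frac{\ell D(\hat R_e\|P)}{\log n}\Bigr\}.
\]
We say that $M$ \emph{beats} $M'$ if $\sum_{e\in M\setminus M'}\chi(e)<\sum_{e\in M'\setminus M}\chi(e)$. The estimator outputs a typical alignment that beats all other typical alignments, if there is one. There cannot be two.

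Fix $\gamma\in(0,1/2)$ with $(1-\gamma)^2(1+\eps)\ge1+3\eps/4$. By \eqref{eq:stageone}, it suffices to show that w.h.p.\ $M^*$ beats every alignment with between $1$ and $\gamma n$ false rows.

Fix $U\subseteq[n]$ with $1\le k=|U|\le\gamma n$. Write $k=n^\theta$ and $\ell=n-k$, and identify a vertex with its true row. Let $\mathcal E_U$ be the event that $M^*$ fails to beat some $M$ with $M^*\setminus M=U$. The $k$ false rows of such an $M$ lie in $U^m$. Hence $\mathcal E_U$ depends only on the independent vectors $Z_v=(X_{vj})_{j\notin U}$, $v\in U$.

\textbf{\emph{Step 1: true rows.}}
Call $v\in U$ \emph{wild} if $D(\hat R_v\|P)>\Lambda\delta$, and \emph{tame} otherwise. By the method of types, $v$ is wild with probability at most $(n+1)^{|\X|}e^{-\ell\Lambda\delta}$. Fix $\Lambda$ so large that this is at most $n^{-(m+1)T}$.

Take $\mathcal N$ from Lemma~\ref{lem:net}, with $\zeta\le\eps/4$ to be chosen in Step 2. For each tame $v$, pick $R_v\in\mathcal N$ with $D(\hat R_v\|R_v)\le\zeta\delta$. Then
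\begin{equation}\label{eq:true}
n^{\chi(v)}\le e^{\ell D(\hat R_v\|P)}=e^{\ell D(\hat R_v\|R_v)}\frac{R_v^{\otimes\ell}(Z_v)}{P^{\otimes\ell}(Z_v)}\le n^\zeta\,\frac{R_v^{\otimes\ell}(Z_v)}{P^{\otimes\ell}(Z_v)}.
\end{equation}

\textbf{\emph{Step 2: false rows.}}
Let $e\in U^m$ be a false row all of whose vertices are tame. For $S\in\pi_e$, let $v_S$ be its vertex on $S$. Put $Q_e=\bigotimes_{S\in\pi_e}(R_{v_S})_S$. By \eqref{eq:weak} and Fact~\ref{fact:H}, $H^2(P,Q_e)\le C_1\delta$, where $C_1$ does not depend on $\zeta$.

Let $h_e$ be given by Lemma~\ref{lem:test}, and choose $\zeta$ so that $C_2\sqrt\zeta\le\eps/4$. The function $h_e$ is determined by $e$ and the laws $R_v$. The empirical laws $\hat R_e$ and $\hat R_{v_S}$ have the same marginal on $S$, so the lemma applies to $\hat R_e$. If $\chi(e)<T$, then \eqref{eq:local} and $\ell\ge(1-\gamma)n$ give
\[
W_e\triangleq\exp\sum_{j\notin U}h_e(Y_{ej})\ge n^{(b_e-1)(1+3\eps/4-\chi(e))-\eps/4}\ge n^{(b_e-1)(T-\chi(e))}.
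\]
Call such a row \emph{retained} if $\chi(e)<T-\theta$. Since $b_e\ge2$, a retained row satisfies
\begin{equation}\label{eq:false}
n^{T-\theta-\chi(e)}\le n^{(b_e-1)(T-\theta-\chi(e))}\le k^{-(b_e-1)}W_e.
\end{equation}
For any other false row with only tame vertices, we bound the left side of \eqref{eq:false} by $1$. This is the truncation. For a row containing a wild vertex, we bound it by $n^T$.

\textbf{\emph{Step 3: the truncated union bound.}}
Suppose that $M$ witnesses $\mathcal E_U$. Let $U_0$ be the set of wild vertices, and let $F$ be the set of retained rows of $M$. At most $m|U_0|$ rows of $M$ contain a wild vertex. Since $\sum_{e\in M\setminus M^*}\chi(e)\le\sum_{v\in U}\chi(v)$, inequalities \eqref{eq:true} and \eqref{eq:false} give
\begin{align}
n^{k(T-\theta)}&\le\prod_{v\in U}n^{\chi(v)}\prod_{e\in M\setminus M^*}n^{T-\theta-\chi(e)}\nonumber\\
&\le n^{\zeta k}\prod_{v\in U_0}n^{(m+1)T}\mathbf 1\{v\text{ is wild}\}\prod_{v\in U\setminus U_0}\frac{R_v^{\otimes\ell}(Z_v)}{P^{\otimes\ell}(Z_v)}\prod_{e\in F}k^{-(b_e-1)}W_e.\label{eq:witness}
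\end{align}

Now regard $U_0$, $(R_v)$ and $F$ as fixed. Here $F$ is any set of false rows in $(U\setminus U_0)^m$, any two of which differ in every coordinate. We bound the expectation of \eqref{eq:witness}.

The factors indexed by $U_0$ are independent of each other and of the rest, and each has mean at most $1$. The likelihood ratios replace the law of $Z_v$ by $R_v^{\otimes\ell}$. If $P$ lacks full support, this replacement gives an upper bound. Under the new law, the $\ell$ columns $(X_{vj})_{v\in U\setminus U_0}$ are independent. In each column, the rows of $F$ are tests that satisfy the conditions of Lemma~\ref{lem:cluster}. So $\prod_{e\in F}W_e$ has mean at most $\exp(\ell kn^{-3/2+o(1)})\le2^k$. The expectation of \eqref{eq:witness} is therefore at most
\[
(2n^\zeta)^k\prod_{e\in F}k^{-(b_e-1)}.
\]

There are at most $(1+|\mathcal N|)^k$ choices of $U_0$ and $(R_v)$. Each $v\in U$ is the first coordinate of at most one row of $F$, and at most $k^{b-1}$ rows have a given first coordinate and a given pattern with $b$ blocks. Hence
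\[
\sum_F\prod_{e\in F}k^{-(b_e-1)}\le\prod_{v\in U}\Bigl(1+\sum_{e\in U^m:\,e_1=v}k^{-(b_e-1)}\Bigr)\le C^k.
\]
By Markov's inequality, $\mathcal E_U$ has probability at most $(Cn^{\zeta+\theta-T})^k$, uniformly in $U$. Since $\binom nk\le(3n^{1-\theta})^k$, the probability that some $\mathcal E_U$ occurs is at most $\sum_{k\ge1}(Cn^{-\eps/4})^k=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $r\in(0,1)$ be a constant. For the laws $\hat R$ in question, $\sqrt{\hat R}$ lies in the Euclidean ball of radius $\sqrt{\Lambda\delta}$ around $\sqrt P$. So a maximal $r\sqrt\delta$-separated family of them has at most $(1+2\sqrt\Lambda/r)^{|\X|}$ members.

Mix each member with the uniform law, giving the latter weight $r^2\delta$. This moves it by at most $2r\sqrt\delta$ in the metric $H$. Let $\mathcal N$ consist of the resulting laws. The bound on $H^2(R,P)$ follows.

Each $\hat R$ has $H(\hat R,R)\le3r\sqrt\delta$ for some $R\in\mathcal N$, and $\sqrt{R(x)}\ge r\sqrt{\delta/|\X|}$ for all $x$. Bounding $D$ by the chi-squared divergence, we get
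\[
D(\hat R\|R)\le\sum_x\bigl(\sqrt{\hat R}-\sqrt R\bigr)^2\Bigl(1+\sqrt{\hat R/R}\Bigr)^2\le9r^2\delta\bigl(2+3\sqrt{|\X|}\bigr)^2.
\]
This is at most $\zeta\delta$ when $r$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Choose $B_0\ge1$ with $me^{-B_0/m}\le\gamma$. Let $h_0$ be $(1-1/b)\log(P/Q)$, clipped to $[-B_0,B_0]$. Let $h=h_0+u$ be given by Lemma~\ref{lem:balance}. Then $|h|\le4mB_0$, and $\E_Qh^2+\E_Qu^2\le C\delta$ by \eqref{eq:F3}.

The inequality $D(\hat R\|P)\ge\E_{\hat R}f-\E_P(e^f-1)$, applied to $f=-h_0/(b-1)$, gives
\begin{equation}\label{eq:dual}
(b-1)D(\hat R\|P)+\E_{\hat R}h_0-\E_Q(e^{h_0}-1)\ge\sum_x\bigl[(b-1)P+Q-\Phi\bigr],
\end{equation}
where $\Phi=(b-1)Pe^{-h_0/(b-1)}+Qe^{h_0}$. We distinguish three cases.
\begin{itemize}
\item If there is no clipping at $x$, then $\Phi=bP^{1-1/b}Q^{1/b}$.
\item If $h_0$ is clipped at $B_0$, then $Qe^{B_0}\le Pe^{-B_0/(b-1)}$, so $\Phi\le bPe^{-B_0/(b-1)}\le\gamma P$.
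\item If $h_0$ is clipped at $-B_0$, then $Pe^{B_0/(b-1)}\le Qe^{-B_0}$, so $\Phi\le bQe^{-B_0}\le\gamma Q$.
\end{itemize}
In each case, the summand in \eqref{eq:dual} is at least $1-\gamma$ times the nonnegative quantity $(b-1)P+Q-bP^{1-1/b}Q^{1/b}$. By \eqref{eq:J}, the sum is at least $(1-\gamma)(b-1)J(P)$.

Finally, $\E_Qu_S^2\le\E_Qu^2\le C\delta$ and $|u_S|\le2B_0$. Applying \eqref{eq:F0} to each $u_S$ gives
\[
\E_{\hat R}u\ge\E_Qu-C\sqrt\zeta\,\delta\ge-\E_Q(e^{h_0}-1)-C\sqrt\zeta\,\delta.
\]
Together with \eqref{eq:dual}, this proves the lemma.
\end{proof}

\section{Conclusion and Future Work}
We determined the sharp threshold for exact alignment of any fixed number of subsampled \er\ graphs, at every density. The same formula holds for general laws on fixed finite alphabets, outside the exceptional case of Corollary~\ref{cor:general}.

Several questions remain. When some combination of labels has probability of order $1/n$, the quantities $I_B$ and $I$ can differ, and our bounds for general laws need not match. We have identified only the leading constant, and not the width of the transition. Our proofs also keep $m$ and the alphabets fixed. Finally, the estimator searches over all alignments, so it does not show which part of the achievable region can be reached in polynomial time.

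\appendices
\section{Useful facts}\label{app:facts}
\begin{fact}\label{fact:H}
The metric $H$ does not increase under taking marginals. It satisfies $H(\bigotimes_i\mu_i,\bigotimes_i\nu_i)\le\sum_iH(\mu_i,\nu_i)$ and $H^2(\mu,\nu)\le\min\{\|\mu-\nu\|_1,D(\mu\|\nu)\}$. Moreover, for $0<\beta\le1/2$,
\begin{align}
|\E_\mu f-\E_\nu f|&\le2H(\mu,\nu)(\E_\nu f^2)^{1/2}+H^2(\mu,\nu)\max|f|,\label{eq:F0}\\
1-\sum_x\mu^{1-\beta}\nu^\beta&\ge\beta H^2(\mu,\nu).\label{eq:F5}
\end{align}
\end{fact}
\begin{proof}
The first statements are standard. For \eqref{eq:F0}, write $\mu-\nu=2\sqrt\nu(\sqrt\mu-\sqrt\nu)+(\sqrt\mu-\sqrt\nu)^2$ and use the Cauchy--Schwarz inequality. For \eqref{eq:F5}, sum the inequality $\mu^{1-\beta}\nu^\beta\le(1-2\beta)\mu+2\beta\sqrt{\mu\nu}$.
\end{proof}

\begin{fact}
For $2\le B\le\infty$, let $f_B(t)=t\min\{\log t,B\}-t+1$. If $P\ll Q$, then $D_B(P\|Q)=\E_Qf_B(P/Q)$. With absolute constants,
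\begin{align}
f_B(t)&\asymp(\sqrt t-1)^2\bigl(1+\min\{\log_+t,B\}\bigr),\label{eq:F1}\\
t\min\{\log t,B\}^2&\le CBf_B(t)\qquad(B<\infty).\label{eq:F2}
\end{align}
If $\varphi\ge\xi>0$ and $\varphi$ lies between $1$ and $t$, then
\begin{equation}\label{eq:F3}
\varphi-1-\log\varphi\le C_\xi(\sqrt t-1)^2.
\end{equation}
For every event $\mathcal A$ and every finite $a\in[1,B]$,
\begin{equation}\label{eq:F4}
D_B(P\|Q)\ge(a-1)P(\mathcal A)-e^aQ(\mathcal A).
\end{equation}
\end{fact}
\begin{proof}
For $t\le e^B$, inequalities \eqref{eq:F1} and \eqref{eq:F2} follow by comparing the two sides as $t\to0$, $t\to1$ and $t\to\infty$. For $t>e^B$, use $f_B(t)=(B-1)t+1$. The same comparison gives $\varphi-1-\log\varphi\le C_\xi(\sqrt\varphi-1)^2$, which implies \eqref{eq:F3}. For \eqref{eq:F4}, use $f_B\ge0$ outside $\mathcal A$ and $f_B(t)\ge(a-1)t-e^a$ on $\mathcal A$.
\end{proof}

\section{Proof of Corollary~\ref{cor:general}}\label{app:general}
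We argue along subsequences. The converse is Theorem~\ref{thm:converse}. For achievability, we show that $nI\ge(2+2\eps)\log n$ implies \eqref{eq:global} for a suitable $B$.

We may assume that each $x\in\X$ is either \emph{rare}, with $nP(x)\to0$, or \emph{frequent}, with $nP(x)\to\infty$. Let $w$ be the minimum of $\log n$ and the values $nP(x)$ over frequent $x$. Then $w\to\infty$. Put $B=(\log n)/\sqrt w$.

Fix $\pi$, and let $L=P/P_\pi$. If $\log L(x)>B$ for some frequent $x$, then
\[
D_B(P\|P_\pi)\ge P_\pi(x)f_B(L(x))\ge(B-1)P(x)\ge\tfrac12\sqrt w\,\delta.
\]
Otherwise the truncation affects only rare $x$. Since $L\le P^{-m}$, it removes at most $m\sum_{x\text{ rare}}P(x)\log(1/P(x))=o(\delta)$ from the divergence. In both cases $D_B(P\|P_\pi)\ge(2+\eps)(|\pi|-1)\delta$ for large $n$.

\section{Proof of Corollary~\ref{cor:ER}}\label{app:ER}
We again argue along subsequences, and assume that $p$ and $s$ converge.

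\emph{\textbf{Arbitrary $p$ and $s$.}}
The converse is Theorem~\ref{thm:converse}. Suppose that $n\min\{I/2,J\}\ge(1+\eps)\log n$, and let $B=\sqrt{\log n}$. We verify \eqref{eq:global}.

Taking $b=2$ in \eqref{eq:J} gives $J\le H^2(P,Q)\le\|P-Q\|_1$ for every law $Q$ with independent coordinates. For $Q=\mathrm{Ber}(s)^{\otimes m}$, this yields $J\le2(1-p)$. For $Q=\mathrm{Ber}(ps)^{\otimes m}$, it yields $J=O(ps^2)$. Indeed, both laws give mass $O(ps^2)$ to $\{|x|\ge2\}$ and mass $ps-O(ps^2)$ to each unit vector. Thus $1-p=\Omega(\delta)$ and $ps^2=\Omega(\delta)$.

Fix $\pi$, and let $L=P/P_\pi$. Suppose first that $p\to0$. Let $\mathcal A$ be the event that two given coordinates in different blocks both equal $1$. Then $P(\mathcal A)=ps^2$ and $P_\pi(\mathcal A)=p^2s^2$, so \eqref{eq:F4} gives
\begin{equation}\label{eq:bigI}
D(P\|P_\pi)\ge D_B(P\|P_\pi)=\omega(ps^2).
\end{equation}
Suppose next that $p$ is bounded below. Then $L(x)\le p^{-m}$ for $x\ne0$. If $L(0)\le e^B$, then $D_B=D$ for large $n$. If $L(0)>e^B$, then $D_B\ge(B-1)P(0)\ge(B-1)(1-p)=\omega(\delta)$. In all cases \eqref{eq:global} holds, and Theorem~\ref{thm:exact} applies.

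\emph{\textbf{The explicit formula.}}
Let $p$ be bounded away from $1$. If $ps^2$ has a positive limit, then any two coordinates are correlated under the limiting law. So $I$, $J$, $\Theta_1$ and $\Theta_2$ are all bounded below, and the claim follows. In the two remaining cases, we show that $\min\{I/2,J\}\sim\min\{\Theta_1,\Theta_2\}$.

Recall that $\pi_1=\{\{1\},\{2,\dots,m\}\}$. With $\beta=1/b$, the expression minimized in \eqref{eq:J} is the sum of nonnegative terms
\begin{equation}\label{eq:terms}
\sum_x\frac{(1-\beta)P(x)+\beta Q(x)-P(x)^{1-\beta}Q(x)^\beta}{1-\beta}.
\end{equation}

\emph{Case 1: $p\to0$.}
Here $\Theta_1\asymp ps^2$. Both $\Theta_2$ and, by \eqref{eq:bigI}, $I$ are $\omega(ps^2)$. It remains to show that $J\sim\Theta_1$.

Write $x=(x_1,y)$, and let $\mathcal A=\{x_1=1,\,y\ne0\}$. Then $P(\mathcal A)\sim\Theta_1$. Let $Q$ be the product of the law of $x_1$ given $y=0$ and the law of $y$ given $x_1=0$. Outside $\mathcal A$, the law $Q$ is proportional to $P$, and $Q(\mathcal A)=O(p^2s^2)$. Hence
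\[
J_{\pi_1}\le2\Bigl(1-\sqrt{(1-P(\mathcal A))(1-Q(\mathcal A))}\Bigr)\sim\Theta_1.
\]

For the lower bound, let $\pi$ and $Q$ attain $J$. By \eqref{eq:F5}, $H^2(P,Q)=O(ps^2)$, so $Q(x_a=1)=O(ps)$ for every $a$. Fix $S\in\pi$, and let $\mathcal A'$ be the event that $x$ is nonzero both on $S$ and off $S$. Then $Q(\mathcal A')=O(p^2s^2)$, while
\[
P(\mathcal A')=p\bigl(1-(1-s)^{|S|}\bigr)\bigl(1-(1-s)^{m-|S|}\bigr)\ge P(\mathcal A).
\]
Restricting \eqref{eq:terms} to $\mathcal A'$ and using H\"older's inequality, we get
\[
J\ge P(\mathcal A')-2P(\mathcal A')^{1-\beta}Q(\mathcal A')^\beta\ge(1-o(1))\Theta_1.
\]

\emph{Case 2: $s\to0$, and $p$ has a limit in $(0,1)$.}
Here $\Theta_1\sim(m-1)ps^2(1-\sqrt p)^2$. Call $x$ \emph{crossing} if it has exactly two ones and they lie in different blocks of $\pi$. The number of crossing vectors is $c_\pi=\frac12\sum_{S\in\pi}|S|(m-|S|)$. For given $b$, it is smallest when $b-1$ blocks are singletons. Hence
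\[
c_\pi\ge\frac{b(m-1)}2,\qquad c_\pi\ge(b-1)\Bigl(m-\frac b2\Bigr)\ge\frac{(b-1)m}2,
\]
with equality throughout when $b=m$.

For crossing $x$, we have $P(x)\sim ps^2$ and $P_\pi(x)\sim p^2s^2$. All other $x$ contribute $O(s^3)$ to $\E_{P_\pi}f_\infty(L)$ and to $H^2(P,P_\pi)$. Indeed, $L(0)=1+O(s^2)$. The nonzero vectors supported in one block have mass $O(s)$ and $L=1+O(s)$. The vectors with $|x|\ge3$ have mass $O(s^3)$ and bounded $L$. Therefore
\[
D(P\|P_\pi)\sim c_\pi ps^2\bigl(\log(1/p)-1+p\bigr),\qquad J_{\pi_1}\le H^2(P,P_{\pi_1})\sim\Theta_1.
\]
The first relation gives $I/2\sim\Theta_2$.

Now let $\pi$ and $Q$ attain $J$. By \eqref{eq:F5}, $H(P_S,Q_S)=O(s)$ for each $S\in\pi$. So $Q_S(0)\to1$, and $Q_S$ gives mass $(1+o(1))ps$ to each unit vector. Thus $Q(x)\sim p^2s^2$ for crossing $x$. Taylor's formula and $\beta\le1/2$ give
\[
\frac{1-\beta+\beta p-p^\beta}{1-\beta}=\beta\int_p^1(t-p)t^{\beta-2}\,dt\ge\beta\int_p^1(t-p)t^{-3/2}\,dt=\frac2b(1-\sqrt p)^2.
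\]
Restricting \eqref{eq:terms} to crossing vectors, we conclude that
\[
J\ge(1-o(1))\frac{2c_\pi}b\,ps^2(1-\sqrt p)^2\ge(1-o(1))\Theta_1.
\]
Hence $J\sim J_{\pi_1}\sim\Theta_1$, which completes the proof.

\end{document}
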